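\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\per}{\operatorname{periph}}
\newcommand{\cA}{\mathcal A}

\title{Committee Monotonicity and Robust Proportional Representation\\ for Rankings with Ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study committee monotone voting rules for preferences with ties. \citet{ALP} showed that such a rule can satisfy inclusion proportionality for solid coalitions (IPSC). For strict preferences, a stronger guarantee has since been obtained. It protects coalitions that are only almost solid (Strong-PSC), and it is hereditary: it continues to hold when the lowest-ranked candidates of the output are deleted. We design the Guarded Elimination rule, which is committee monotone and satisfies both IPSC and hereditary Strong-PSC for all weak preferences. The rule rests on a supermodular system of seat demands, within which candidates can be eliminated one at a time. We then ask whether IPSC can be made hereditary as well, and show that it cannot, even if each ballot ties at most two candidates. In particular, no reverse sequential rule satisfies IPSC. Finally, we show that hereditary proportionality is incompatible with candidate monotonicity.
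\end{abstract}

\section{Introduction}

Many collective decisions select a list whose length is not known in advance, such as the questions for a panel or the results of a search. A voting rule for such a task should be \emph{committee monotone}: an additional seat adds a winner and displaces nobody. Equivalently, the rule outputs a ranking and elects its first $k$ candidates. The ranking is proportional if each of its prefixes represents the voters proportionally.

The standard proportionality axiom for ranked ballots is Proportionality for Solid Coalitions (PSC), due to \citet{Dummett}. It protects groups of voters who put the same set of candidates on top. \citet{ALP} gave two ways of combining it with committee monotonicity. Their \emph{reverse sequential} rules repeatedly delete a candidate, and they work for strict preferences. Their Solid Coalition Refinement (SCR) rule repeatedly adds a candidate. Their main theorem states that SCR satisfies inclusion PSC (IPSC), the extension of PSC to ballots with ties.

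These two approaches have since developed separately. For weak preferences, the PACT rule of \citet{KKPS} attains IPSC in polynomial time. For strict preferences, \citet{AGL} and \citet{MK} showed that deleting candidates gives more than PSC. A group that is almost solid loses at most one seat for each outside candidate that disturbs it. This axiom is called \emph{Strong-PSC}, and SCR fails it. \citet{MK} obtain it in a \emph{hereditary} form, which survives the deletion of any suffix of the output ranking.

The approaches pull in opposite directions. Almost-solid coalitions are handled by starting with large committees and working down. Ties are handled by starting with small committees and working up, because the claim of a group depends on which tied candidates are already elected. We show that the two guarantees can nevertheless be had together, for all weak preferences.

\begin{table}[t]
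\centering\small
\begin{tabular}{lllc}
\toprule
Rule & Preferences & Guarantee & Polynomial time\\
\midrule
SCR \citep{ALP} & weak & IPSC & strict case\\
PACT \citep{KKPS} & weak & IPSC & yes\\
Rev.\ sequential \citep{MK} & strict & hereditary Strong-PSC & yes\\
\midrule
Guarded Elimination (Thm.~\ref{thm:main}) & weak & IPSC and hered.\ Strong-PSC & strict case\\
No rule (Thm.~\ref{thm:imposs}) & weak & hereditary IPSC & --\\
\bottomrule
\end{tabular}
\caption{Guarantees of committee monotone rules, all for the Droop quota.}
\label{tab:results}
\end{table}

\paragraph{Contributions.}
Our main result is a committee monotone rule that satisfies IPSC and hereditary Strong-PSC for weak preferences (Theorem~\ref{thm:main}). This strengthens the main theorem of \citet{ALP}, and it contains the existence results for strict preferences as a special case; see Table~\ref{tab:results}. The rule makes two passes. The first goes up through the committee sizes. It elects nobody, and only records the claims of underrepresented coalitions. We order these claims partially, and the widths of this order define supermodular demands that imply IPSC. The second pass goes down and eliminates candidates. We show that some candidate can always be eliminated without violating a demand or harming an almost-solid coalition.

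The natural next step would be to make both guarantees hereditary, as they are for strict preferences. We prove that this is impossible: there is a profile for which no ranking satisfies hereditary IPSC (Theorem~\ref{thm:imposs}). \citet{ALP} observed that the reverse sequential version of an IPSC rule may fail IPSC. Our theorem implies that it always does.

Lastly, we show that candidate monotonicity cannot be added to our main result, even for three candidates and strict preferences (Theorem~\ref{thm:cand}).

Our improvement concerns the representation guarantee and not the running time. Like SCR, and unlike PACT, our rule is not known to run in polynomial time when ballots contain ties.

\section{Related Work}

\paragraph{Proportional Representation.}
IPSC was introduced by \citet{AL}. \citet{BP} proposed stronger axioms based on rank thresholds, but even the weakest of them conflicts with committee monotonicity \citep{ALP}. Strong-PSC was introduced independently by \citet{AGL} and by \citet{MK}, who call it robust PSC. Both papers treat strict preferences, and both derive the axiom by reversing a multiwinner version of the proportional veto core of \citet{Moulin}.

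\paragraph{Committee Monotonicity.}
The closest works are those listed in Table~\ref{tab:results}, together with \citet{AGL}. \citet{KPS} and \citet{KKPS} also allow feasibility constraints, which we do not consider. We borrow several ideas. Paying for seats from virtual budgets follows the analysis of SCR. The link between the veto core and Strong-PSC in Section~\ref{sec:removal} is due to \citet{AGL} and \citet{MK}. The proof of Lemma~\ref{lem:step} ends with a consumption argument of the kind used for the veto core \citep{Moulin,IK}. The antichain exchange in Lemma~\ref{lem:demand} is classical \citep{Dil60}. What is new is the partial order on claims and its use to guard an elimination process.

\section{Preliminaries}

There is a set $N$ of $n$ voters and a set $C$ of $m$ candidates. A \emph{profile} $R$ gives each voter $i$ a complete and transitive relation $\succsim_i$ on $C$, with strict part $\succ_i$ and indifference $\sim_i$. The profile is \emph{strict} if no voter is indifferent between distinct candidates. We write $R|_L$ for the restriction of $R$ to the candidates in $L$. The quota for committee size $k$ is
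\[
q_k=\frac{n}{k+1}.
\]

\subsection{Committee Monotonicity}

A \emph{rule} $f$ assigns to each profile $R$ and each $k\le m$ a committee $f(R,k)$ of $k$ candidates. It is \emph{committee monotone} if $f(R,k)\subseteq f(R,k+1)$ for all $R$ and $k<m$. We identify such a rule with the ranking $(c_1,\dots,c_m)$ whose prefixes $W_k=\{c_1,\dots,c_k\}$ are its committees. A ranking satisfies an axiom if each of its prefixes does.

\subsection{Solid and Almost-Solid Coalitions}

For nonempty sets $N'\subseteq N$ and $X\subseteq C$, the \emph{periphery} of $X$ is
\[
\per_{N'}(X)=\{c\in C: c\succsim_i x\text{ for some }i\in N'\text{ and }x\in X\}.
\]
It always contains $X$. Voter $i$ \emph{supports} $X$ if $x\succsim_i c$ for all $x\in X$ and $c\notin X$. We call $(N',X)$ a \emph{solid coalition} if all voters in $N'$ support $X$.

\begin{definition}[IPSC; \citealp{AL}]
A committee $W$ of size $k$ satisfies \emph{IPSC} if, for every solid coalition $(N',X)$ and every $\ell\in\mathbb N$ with $|N'|>\ell q_k$, we have $X\subseteq W$ or $|W\cap\per_{N'}(X)|\ge\ell$.
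\end{definition}

For strict preferences, the periphery of a solid coalition is $X$ itself, and IPSC is called PSC. The next axiom applies to all groups, solid or not.

\begin{definition}[Strong-PSC; \citealp{AGL,MK}]
A committee $W$ of size $k$ satisfies \emph{Strong-PSC} if, for all nonempty $N'\subseteq N$ and $X\subseteq C$ and every $\ell\in\mathbb N$ with
\[
|N'|>\bigl(\ell+|\per_{N'}(X)\setminus X|\bigr)\,q_k,
\]
we have $X\subseteq W$ or $|W\cap X|\ge\ell$.
\end{definition}

This is the definition of \citet{AGL}, read literally for weak preferences: the group pays one quota for each outside candidate that it does not unanimously rank strictly below all of $X$. For strict preferences, Strong-PSC implies PSC. With ties, neither axiom implies the other.

\begin{example}\label{ex:incomp}
Let $k=2$. Suppose four voters report $a\succ b\succ c\succ d$, three report $b\succ c\succ a\succ d$, and three report $d\succ c\succ a\succ b$. The committee $\{a,c\}$ satisfies PSC. It fails Strong-PSC, because the first seven voters exceed two quotas and none of them ranks any candidate other than $a$ above $b$.

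Now let $k=1$ and consider the three voters
\[
1:\ a\sim b\succ d\succ c,\qquad 2:\ a\sim c\succ d\succ b,\qquad 3:\ d\succ a\sim b\sim c.
\]
The committee $\{d\}$ satisfies Strong-PSC. It fails IPSC, because voters $1$ and $2$ support $\{a\}$ with periphery $\{a,b,c\}$.
\end{example}

\subsection{Hereditary Guarantees}

The top of a ranking should remain proportional if the candidates at its bottom are dropped.

\begin{definition}[Hereditary axioms]
A ranking satisfies an axiom \emph{hereditarily} if, for all $1\le k\le j\le m$, the committee $W_k$ satisfies the axiom in the profile $R|_{W_j}$.
\end{definition}

The case $j=m$ is the ordinary axiom. For strict preferences, hereditary Strong-PSC is the robust Rank-PSC+ axiom of \citet{MK}. The known rules for weak preferences fail even hereditary PSC.

\begin{example}
Suppose five voters report $a\succ b\succ c$, four report $b\succ a\succ c$, and two report $c\succ b\succ a$. PSC forces $W_2=\{a,b\}$. Six of the eleven voters prefer $b$ to $a$, so hereditary PSC forces $W_1=\{b\}$. Both SCR and PACT refine $C$ to $\{a,b\}$ and then to $\{a\}$, so they elect $a$ first.
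\end{example}

\section{Strong-PSC and Elimination Orders}\label{sec:removal}

Hereditary Strong-PSC follows from a condition on single eliminations. We call a candidate $c\in L$ \emph{removable from $L$} if
\begin{equation}\label{eq:rem}
|L\cap\per_{N'}(\{c\})|\ \ge\ \frac{|N'|}{n}\,|L|\qquad\text{for all nonempty }N'\subseteq N.
\end{equation}
For strict preferences, this says that $c$ is in the proportional veto core of the reversal of $R|_L$. The following lemma is known in that case \citep{AGL,MK}. We check that ties do not affect it.

\begin{lemma}\label{lem:removal}
If $c_p$ is removable from $W_p$ for all $p\ge 2$, then the ranking $(c_1,\dots,c_m)$ satisfies hereditary Strong-PSC.
\end{lemma}

\begin{proof}
Fix $k\le j$, a group $N'$, and a set $X\subseteq W_j$ with $X\not\subseteq W_k$. Let $O=(W_j\cap\per_{N'}(X))\setminus X$ and suppose that $|N'|>(\ell+|O|)q_k$. Let $p$ be the smallest index with $p>k$ and $c_p\in X$. Then $p\le j$ and
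\[
W_p\cap\per_{N'}(\{c_p\})\ \subseteq\ (W_k\cap X)\cup\{c_p\}\cup O.
\]
By \eqref{eq:rem}, the left side has at least $|N'|p/n\ge |N'|/q_k>\ell+|O|$ elements. Hence $|W_k\cap X|+1>\ell$, that is, $|W_k\cap X|\ge\ell$.
\end{proof}

Eliminating removable candidates does not ensure IPSC. In the three-voter profile of Example~\ref{ex:incomp}, we may eliminate $a$, $c$, and $b$ in this order, which leaves $d$. The removal of $a$ is justified by the presence of $b$ and $c$, and these are removed afterwards. We therefore need a way of telling in advance which eliminations are safe.

\section{The Guarded Elimination Rule}

The rule first computes, for each size $k$, a \emph{demand function} $\delta_k$ on sets of candidates. A set $W$ \emph{meets} $\delta_k$ if $|W\cap B|\ge\delta_k(B)$ for all $B\subseteq C$. The rule then eliminates removable candidates while making sure that the demands are met.

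\subsection{Collecting Claims}

The first phase builds a list of \emph{claims}. A claim $s$ is a solid coalition $(N_s,X_s)$, and we write $P_s=\per_{N_s}(X_s)$. A coalition may be listed several times, and each entry counts as a separate claim. We say that $s$ \emph{refines} $t$, and write $s\sqsubset t$, if
\[
s\text{ is listed after }t,\qquad X_s\subseteq X_t,\qquad\text{and}\qquad X_t\not\subseteq P_s.
\]
This is a strict partial order. Indeed, suppose that $r\sqsubset s\sqsubset t$. Then $X_r\subseteq X_s\subseteq X_t$, and $X_s\not\subseteq P_r$ implies $X_t\not\subseteq P_r$.

Intuitively, a claim shares its seat with a claim that refines it, while incomparable claims get separate seats. An \emph{antichain} is a set of pairwise incomparable claims. A claim $s$ is \emph{inside} a set $B$ if $X_s\subseteq B$. The \emph{demand} of $B$ under the current list is
\[
\delta(B)=\text{the largest size of an antichain of claims inside }B.
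\]
A solid coalition $(N',X)$ is \emph{$k$-unserved} if
\begin{itemize}
\item[(a)] $|N'|>\bigl(\delta(\per_{N'}(X))+1\bigr)\,q_k$, and
\item[(b)] no set $B\supseteq X$ has $\delta(B)=|B|$.
\end{itemize}

\paragraph{Phase 1.}
Start with the empty list. For $k=1,\dots,m-1$, append $k$-unserved coalitions one at a time, updating $\delta$ after each, until none is left. Let $\delta_k$ be the demand function at that point. Here and below, choices are made in an arbitrary fixed way.

\begin{lemma}\label{lem:demand}
Phase 1 terminates, and the following statements hold.
\begin{itemize}
\item[(i)] $\delta_1(B)\le\dots\le\delta_{m-1}(B)\le|B|$ for all $B\subseteq C$.
\item[(ii)] The demand function of any list is supermodular: $\delta(B)+\delta(B')\le\delta(B\cup B')+\delta(B\cap B')$.
\item[(iii)] Every committee of size $k$ that meets $\delta_k$ satisfies IPSC.
\end{itemize}
\end{lemma}

\begin{proof}
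Appending a claim $s$ does not change the order among the earlier claims. So no demand decreases, each demand grows by at most one, and $\delta(B)$ grows only if $X_s\subseteq B$. By (b), the bound $\delta(B)\le|B|$ is preserved. This proves (i). The new claim is incomparable with every earlier claim inside $P_s$, so $\delta(P_s)$ does grow. As the demands are bounded, the phase terminates.

For (ii), let $\cA$ and $\cA'$ be largest antichains inside $B$ and $B'$, respectively. Let $\mathcal U$ be the set of maximal elements of $\cA\cup\cA'$. It is an antichain inside $B\cup B'$. Define
\[
\mathcal M=(\cA\cap\cA')\cup\bigl((\cA\cup\cA')\setminus\mathcal U\bigr).
\]
A claim in $\cA\cap\cA'$ is comparable with no other claim of $\cA\cup\cA'$. In particular, it lies in $\mathcal U$, and so $|\mathcal U|+|\mathcal M|=|\cA|+|\cA'|$. The union of two antichains contains no chain of three claims, so its non-maximal elements are pairwise incomparable. Thus $\mathcal M$ is an antichain. A non-maximal claim of $\cA$ refines a claim of $\cA'$ and is therefore inside $B'$. The same holds with the roles exchanged. Hence $\mathcal M$ is inside $B\cap B'$, which proves (ii).

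For (iii), let $W$ meet $\delta_k$, and let $(N',X)$ be a solid coalition with periphery $P$ and $|N'|>\ell q_k$. This coalition is not $k$-unserved at the end of round $k$. If (a) fails, then $\ell<\delta_k(P)+1$, so $|W\cap P|\ge\delta_k(P)\ge\ell$. If (b) fails for a set $B$, then $X\subseteq B\subseteq W$.
\end{proof}

We next show that the voters can afford the demands. The key point is that every antichain can be paid for, each claim by its own coalition.

\begin{lemma}\label{lem:pay}
Let $\cA$ be an antichain of claims listed by the end of round $k$, and give each voter a budget of $1$. Then each $s\in\cA$ can be paid exactly $q_k$ by the voters in $N_s$, in such a way that no budget is exceeded and some money is left over.
\end{lemma}

\begin{proof}
We pay for the claims of $\cA$ in the order of the list. Consider $s\in\cA$ and an earlier claim $t\in\cA$ such that some voter $i$ lies in $N_s\cap N_t$. We show that $X_t\subseteq P_s$.

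Suppose that there is a candidate $x\in X_t\setminus P_s$. Then voter $i$ strictly prefers every member of $X_s$ to $x$. Since $i$ supports $X_t$, every candidate that she strictly prefers to $x$ lies in $X_t$. So $X_s\subseteq X_t$ and thus $s\sqsubset t$. This contradicts that $\cA$ is an antichain.

Hence, the claims for which members of $N_s$ have paid so far form an antichain inside $P_s$, and they were all listed before $s$. There are at most $\delta(P_s)$ of them, where $\delta$ is the demand function just before $s$ was appended. If $s$ was appended in round $k'\le k$, then (a) gives
\[
|N_s|>(\delta(P_s)+1)\,q_{k'}\ge(\delta(P_s)+1)\,q_k.
\]
So the voters in $N_s$ still have strictly more than $q_k$, and they can pay for $s$ with money to spare.
\end{proof}

\subsection{Eliminating Candidates}

The next lemma is the core of the argument. It shows that the demands never block all removable candidates.

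\begin{lemma}\label{lem:step}
Let $L$ be a set of $k+1$ candidates that meets $\delta_k$. Then there is a candidate $c$ that is removable from $L$ and such that $L\setminus\{c\}$ meets $\delta_k$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_k$ and $q=q_k=n/|L|$. Call a set $B\subseteq C$ \emph{tight} if $|L\cap B|=\delta(B)$. The empty set is tight. If $B$ and $B'$ are tight, then supermodularity gives
\[
\delta(B\cup B')\ \ge\ |L\cap B|+|L\cap B'|-|L\cap B\cap B'|\ =\ |L\cap(B\cup B')|,
\]
so $B\cup B'$ is tight. Therefore, the union $T$ of all tight sets is tight. For every $c\in L\setminus T$, the set $L\setminus\{c\}$ meets $\delta$. It remains to find a removable candidate in $L\setminus T$.

Let $\cA$ be an antichain of $|L\cap T|$ claims inside $T$, and pay for it as in Lemma~\ref{lem:pay}. The money left over is
\[
n-|L\cap T|\,q=|L\setminus T|\,q.
\]
This amount is positive, so $L\setminus T$ is nonempty.

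Now give each candidate in $L\setminus T$ the price $q$, and let the voters spend their remaining money one after another. A voter always pays for one of her most preferred candidates among those in $L\setminus T$ that are not yet fully paid. She continues until her money runs out or that candidate is fully paid, and in the latter case she repeats. The remaining money equals the total price, so all money is spent and all candidates in $L\setminus T$ are fully paid. Let $c$ be the last of them to be fully paid.

We show that $c$ is removable. Let $N'$ be a nonempty group and let $P=\per_{N'}(\{c\})$. A voter $i\in N'$ has made payments of two kinds.
\begin{itemize}
\item She may have paid for a candidate $x\in L\setminus T$. At that time, $c$ was not yet fully paid. So $x\succsim_i c$, and thus $x\in P$. The number of such candidates is at most $|(L\setminus T)\cap P|$.
\item She may have paid for a claim $s\in\cA$. Then she supports $X_s$, and $c\notin X_s$ because $X_s\subseteq T$. So she weakly prefers every member of $X_s$ to $c$, and $s$ is inside $T\cap P$. The number of claims of $\cA$ inside $T\cap P$ is at most $\delta(T\cap P)\le|L\cap T\cap P|$.
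\end{itemize}
Hence, the voters in $N'$ have spent their entire budget on at most $|L\cap P|$ items of price $q$. So $|N'|\le|L\cap P|\cdot n/|L|$, which is \eqref{eq:rem}.
\end{proof}

\paragraph{Phase 2.}
Set $W_m=C$. For $k=m-1,\dots,1$, choose a candidate $c_{k+1}$ that is removable from $W_{k+1}$ and such that $W_k=W_{k+1}\setminus\{c_{k+1}\}$ meets $\delta_k$. The \emph{Guarded Elimination rule} runs both phases and returns $W_k$ for committee size $k$.

\begin{example}
Take the three-voter profile of Example~\ref{ex:incomp}. One run of Phase 1 appends $(\{1,2\},\{a\})$ in round 1 and $(N,C)$ in round 2. In round 3, it appends $(\{3\},\{d\})$, which refines the second claim, and then $(N,C)$ again. So $a$ is guarded at all sizes, and $d$ is guarded at size 3. Phase 2 can eliminate $c$, $b$, and $d$ in this order, which gives the ranking $(a,d,b,c)$.
\end{example}

We can now prove our main result.

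\begin{theorem}\label{thm:main}
For all weak preferences, the Guarded Elimination rule is well-defined, is committee monotone, and satisfies both IPSC and hereditary Strong-PSC.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:demand}(i), the set $W_m=C$ meets $\delta_{m-1}$. If $W_{k+1}$ meets $\delta_k$, then Lemma~\ref{lem:step} provides a valid choice of $c_{k+1}$. The resulting set $W_k$ meets $\delta_k$. If $k\ge2$, it therefore also meets $\delta_{k-1}$. So Phase 2 is well-defined by induction.

Neither phase depends on the target size, and the committees are nested, so the rule is committee monotone. The committee $W_m$ satisfies IPSC trivially, and the other committees satisfy it by Lemma~\ref{lem:demand}(iii). Hereditary Strong-PSC follows from Lemma~\ref{lem:removal}.
\end{proof}

The only computationally expensive step is the search for an unserved coalition.

\begin{proposition}
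The Guarded Elimination rule can be computed in time $3^m\cdot\mathrm{poly}(n,m)$, and in polynomial time with an NP oracle. For strict preferences, it can be computed in polynomial time.
\end{proposition}

\begin{proof}
If $s\sqsubset t$, then $X_s\subsetneq X_t$, because $X_s\subseteq P_s$. So chains have at most $m$ claims. Antichains have at most $\delta(C)\le m$ claims. By Dilworth's theorem \citep{Dil50}, a finite partial order can be covered by as many chains as its largest antichain has elements. Thus the list has at most $m^2$ claims. Each value $\delta(B)$ is the width of a partial order, which can be computed by bipartite matching.

Submodular functions can be minimized in polynomial time \citep{GLS}. We can therefore test (b) by minimizing $|B|-\delta(B)$ over $B\supseteq X$. We can test whether $W$ meets $\delta_k$ by minimizing $|W\cap B|-\delta_k(B)$. We can test \eqref{eq:rem} by minimizing the difference of its two sides over $N'$. So Phase 2 takes polynomial time, and finding an unserved coalition is an NP search problem.

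To solve this problem directly, go through the at most $3^m$ pairs $\emptyset\ne X\subseteq P\subseteq C$. For each pair, test the group of all voters $i$ who support $X$ and have $\per_{\{i\}}(X)\subseteq P$. If an unserved coalition for $X$ has periphery $P$, then this group contains it and has the same periphery, so it is unserved too. For strict preferences, it suffices to take $P=X$ and to let $X$ range over the at most $nm$ prefixes of ballots.
\end{proof}

\section{IPSC Cannot Be Made Hereditary}

For strict preferences, Theorem~\ref{thm:main} gives PSC hereditarily. For weak preferences, it gives IPSC only in the original profile. We now show that no rule can close this gap.

\begin{theorem}\label{thm:imposs}
There is a profile with $218$ voters and $22$ candidates for which no ranking satisfies hereditary IPSC. In this profile, each ballot ties at most two candidates.
\end{theorem}

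\begin{proof}
The candidates are $x$, $y$, $z$, and a set $D$ of $19$ further candidates. All voters rank the members of $D$ consecutively and in the same strict order. There are five groups of voters:
\[
\begin{array}{lrl}
G_1 & 10\text{ voters:} & x\succ D\succ y\succ z\\
G_2 & 3\text{ voters:} & y\succ x\succ D\succ z\\
G_3 & 12\text{ voters:} & y\sim z\succ D\succ x\\
G_4 & 4\text{ voters:} & x\sim z\succ D\succ y\\
G_5 & 189\text{ voters:} & D\succ x\succ y\succ z
\end{array}
\]
Suppose that a ranking with prefixes $W_1,\dots,W_{22}$ satisfies hereditary IPSC.

For size $21$, the quota is $218/22$. We have $10>q_{21}$ and $189>19q_{21}$. So the groups $G_1$ and $G_5$ force
\begin{equation}\label{eq:top}
D\cup\{x\}\subseteq W_{21}.
\end{equation}

For size $14$, the quota is $218/15$. Since $189>13q_{14}$, the set $W_{14}$ contains at least $13$ members of $D$. The $15$ voters in $G_2\cup G_3$ support $\{y\}$ with periphery $\{y,z\}$, and $15>q_{14}$. So $W_{14}$ contains $y$ or $z$. Hence, there is a set $D'\subseteq D$ of size $13$ such that $W_{14}$ is $D'\cup\{y\}$ or $D'\cup\{z\}$.

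\emph{Case 1: $W_{14}=D'\cup\{y\}$.}
Consider size $13$, with quota $218/14$. The $16$ voters in $G_3\cup G_4$ support $\{z\}$ with periphery $\{x,y,z\}$, and $16>q_{13}$. As $W_{13}\subseteq W_{14}$, it follows that $y\in W_{13}$. So $W_{13}$ contains only $12$ members of $D'$.

The $203$ voters in $G_1\cup G_4\cup G_5$ strictly prefer all of $D'$ to $y$. In $R|_{W_{14}}$, they thus support $D'$ with periphery $D'$. Since $203>13q_{13}$, they are entitled to $13$ members of $D'$, a contradiction.

\emph{Case 2: $W_{14}=D'\cup\{z\}$.}
By \eqref{eq:top}, we have $W_{21}=D\cup\{x,z\}$. Consider size $12$, with quota $218/13$. In $R|_{W_{21}}$, the $17$ voters in $G_1\cup G_2\cup G_4$ support $\{x\}$ with periphery $\{x,z\}$, and $17>q_{12}$. As $W_{12}\subseteq W_{14}$, it follows that $z\in W_{12}$. So $W_{12}$ contains only $11$ members of $D'$.

The $202$ voters in $G_1\cup G_2\cup G_5$ strictly prefer all of $D'$ to $z$. In $R|_{W_{14}}$, they thus support $D'$ with periphery $D'$. Since $202>12q_{12}$, they are entitled to $12$ members of $D'$, a contradiction.
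\end{proof}

Let $f$ be a rule that is defined for all sets of candidates. Following \citet{ALP}, its \emph{reverse sequential} version $g$ is given by $g(R,m)=C$ and $g(R,k)=f(R|_{g(R,k+1)},k)$.

\begin{corollary}
No reverse sequential rule satisfies IPSC for weak preferences.
\end{corollary}

\begin{proof}
By its recursive definition, such a rule satisfies $g(R,k)=g(R|_{g(R,j)},k)$ for all $k\le j$. If it satisfied IPSC on all profiles, then its rankings would satisfy hereditary IPSC. This contradicts Theorem~\ref{thm:imposs}.
\end{proof}

An elimination rule for IPSC must therefore use information about the candidates that it has already eliminated. In our rule, the demand functions carry this information.

\section{Hereditary PSC and Candidate Monotonicity}

A rule is \emph{candidate monotone} if a winner for size $k$ remains a winner for size $k$ when some voters move her up and nothing else changes. \citet{ALP} showed that reverse sequential Ordered Phragm\'en fails this property. We show that every rule with a hereditary guarantee fails it, including ours and every reverse sequential rule built from a PSC rule. The argument is in the spirit of the non-monotonicity of runoff systems \citep{Smith}.

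\begin{theorem}\label{thm:cand}
For $3$ candidates and $11$ voters with strict preferences, no committee monotone rule satisfies both hereditary PSC and candidate monotonicity.
\end{theorem}

\begin{proof}
Suppose that such a rule exists. Hereditary PSC has two consequences. A candidate with at least $4$ first places is in $W_2$. Moreover, $W_1$ consists of the majority winner among the two members of $W_2$. Consider the following profiles, where each entry is a number of voters.
\[
\begin{array}{c|cccccc}
 & abc & acb & bac & bca & cab & cba\\\hline
R^1 & 4&0&3&0&0&4\\
R^2 & 4&1&3&0&0&3\\
R^3 & 4&1&0&3&0&3\\
R^4 & 4&1&0&3&3&0\\
R^5 & 3&1&1&3&3&0
\end{array}
\]
In $R^1$, we have $W_2=\{a,c\}$, and a majority prefers $a$ to $c$. So $W_1=\{a\}$.

The profile $R^2$ arises from $R^1$ by raising $a$, so $W_1=\{a\}$ in $R^2$. Six voters prefer $b$ to $a$ there, so $W_2=\{a,c\}$.

The profile $R^3$ arises from $R^2$ by raising $c$, and $a$ has five first places in it. So $W_2=\{a,c\}$ in $R^3$.

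The profile $R^3$ also arises from $R^4$ by raising $b$. Hence $b\notin W_2$ in $R^4$. Six voters prefer $c$ to $a$ there, so $W_1=\{c\}$ in $R^4$.

In $R^5$, both $a$ and $b$ have four first places, and seven voters prefer $a$ to $b$. So $W_1=\{a\}$. But $R^4$ arises from $R^5$ by raising $a$, which contradicts candidate monotonicity.
\end{proof}

\section{Conclusions}

We have shown that a committee monotone rule for weak preferences can satisfy IPSC together with hereditary Strong-PSC. This unites two guarantees that were previously reached by opposite methods and on different domains. We have also shown that IPSC itself cannot be made hereditary, and that candidate monotonicity cannot be added.

Three questions remain open. First, we do not know whether the guarantee of Theorem~\ref{thm:main} can be achieved in polynomial time when there are ties. Second, Strong-PSC charges a group for every outside candidate in its periphery, including those that are merely tied with a member of $X$. It would be interesting to know whether an almost-solid coalition can be charged only for strictly preferred candidates, with tied candidates counting only if they win. Third, Theorem~\ref{thm:cand} relies on heredity. It does not settle whether candidate monotonicity is compatible with ordinary PSC.

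\begin{thebibliography}{99}

\bibitem[Aziz et~al.(2026)]{AGL}
H.~Aziz, Y.~Guo, and P.~Lederer. 2026.
Veto proportionality in multiwinner voting with ranked preferences. arXiv:2611.19353.

\bibitem[Aziz et~al.(2025)]{ALP}
H.~Aziz, P.~Lederer, D.~Peters, J.~Peters, and A.~Ritossa. 2025.
Committee monotonicity and proportional representation for ranked preferences. arXiv:2406.19689.

\bibitem[Aziz and Lee(2021)]{AL}
H.~Aziz and B.~E. Lee. 2021.
Proportionally representative participatory budgeting with ordinal preferences. In \emph{Proceedings of AAAI}, 5110--5118.

\bibitem[Brill and Peters(2023)]{BP}
M.~Brill and J.~Peters. 2023.
Robust and verifiable proportionality axioms for multiwinner voting. In \emph{Proceedings of ACM EC}, 301.

\bibitem[Dilworth(1950)]{Dil50}
R.~P. Dilworth. 1950.
A decomposition theorem for partially ordered sets. \emph{Annals of Mathematics} 51, 161--166.

\bibitem[Dilworth(1960)]{Dil60}
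R.~P. Dilworth. 1960.
Some combinatorial problems on partially ordered sets. In \emph{Proceedings of Symposia in Applied Mathematics} 10, 85--90.

\bibitem[Dummett(1984)]{Dummett}
M.~Dummett. 1984. \emph{Voting Procedures}. Oxford University Press.

\bibitem[Gr\"otschel et~al.(1981)]{GLS}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. 1981.
The ellipsoid method and its consequences in combinatorial optimization. \emph{Combinatorica} 1, 169--197.

\bibitem[Ianovski and Kondratev(2021)]{IK}
E.~Ianovski and A.~Y. Kondratev. 2021.
Computing the proportional veto core. In \emph{Proceedings of AAAI}.

\bibitem[Ka\'zmierowski et~al.(2026)]{KKPS}
S.~Ka\'zmierowski, G.~Kwacz, G.~Papasotiropoulos, and P.~Skowron. 2026.
A polynomial-time proportional and committee-monotone rule for ranked ballots with ties and general constraints. arXiv:2612.41297.

\bibitem[Kwacz et~al.(2026)]{KPS}
G.~Kwacz, G.~Papasotiropoulos, and P.~Skowron. 2026.
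Proportionality in elections under feasibility constraints and ranked ballots: The Solid Coalition Refinement rule. arXiv:2611.10229.

\bibitem[Micha and Kizilkaya(2026)]{MK}
E.~Micha and F.~E. Kizilkaya. 2026.
Proportional representation for almost-solid coalitions and the proportional veto core for rankings. arXiv:2611.25677.

\bibitem[Moulin(1981)]{Moulin}
H.~Moulin. 1981.
The proportional veto principle. \emph{Review of Economic Studies} 48, 407--416.

\bibitem[Smith(1973)]{Smith}
J.~H. Smith. 1973.
Aggregation of preferences with variable electorate. \emph{Econometrica} 41, 1027--1041.

\end{thebibliography}
\end{document}
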